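\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\esssup}{ess\,sup}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{LYAPUNOV EXPONENTS AND INTERMITTENCY FOR THE PARABOLIC ANDERSON MODEL WITH DRIFT IN ARBITRARY DIMENSION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the parabolic Anderson model on $\Z^d$ with non-zero drift and an i.i.d.\ potential bounded from above. With no condition on the lower tail of the potential, we determine the quenched Lyapunov exponent $\lambda_0$ and the annealed exponents $\lambda_p$ of all orders $p>0$, and we show that $\lambda_p\to\lambda_0$ as $p\downarrow0$.

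Our main result concerns the order $p_c$ at which intermittency sets in. For $d\le3$, we have $p_c=0$ if and only if the drift is at least critical. For $d\ge4$ and such drifts, either $p_c=0$ or $p_c\ge1+2/(d-1)$, and this constant is optimal.

We also prove a formula conjectured by Drewitz for the one-dimensional model with maximal drift.
\end{abstract}

\section{Model and notation}\label{model}

Let $d\ge1$, $\kappa>0$ and $\theta\in\R^d\setminus\{0\}$. Our object is the bounded solution of
\begin{equation}\label{PAM}
\frac{\partial u}{\partial t}(t,x)=\kappa\Delta_\theta u(t,x)+\xi(x)u(t,x),\qquad u(0,x)=1,\qquad (t,x)\in\R_+\times\Z^d,
\end{equation}
where $\Delta_\theta f(x):=\sum_{|v|=1}e^{\theta\cdot v}(f(x+v)-f(x))$. The only assumption on the potential, or medium, is that
\begin{equation}\label{ass}
\text{the }\xi(x)\text{ are i.i.d., real-valued and non-constant, with }\esssup\xi(0)=0.
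\end{equation}
For $d=1$ this is the model of Drewitz \cite{Dr08}. His jump rates $\kappa'(1\pm h)/2$, $h\in(0,1)$, correspond to $2\kappa=\kappa'\sqrt{1-h^2}$ and $e^{2\theta}=(1+h)/(1-h)$. The case $h=1$ is treated in section \ref{maxDrift}.

We write $\Prob$ and $\av{\cdot}$ for probability and expectation with respect to $\xi$, and $\|Y\|_p:=\av{|Y|^p}^{1/p}$ for all $p>0$. Under $\P^\theta_x$, the process $X$ is the random walk with generator $\kappa\Delta_\theta$ started at $x$, and $\P_x$ refers to $\theta=0$. The hitting time of $y$ is $T_y$. Put
\[
\beta_{cr}:=2\kappa\sum_{i=1}^d(\cosh\theta_i-1).
\]
The Feynman-Kac formula and an exponential change of measure give
\begin{equation}\label{FK}
u(t,0)=\E^\theta_0\exp\Big\{\int_0^t\xi(X_s)\,ds\Big\}
=e^{-\beta_{cr}t}\,\E_0\exp\Big\{\int_0^t\xi(X_s)\,ds+\theta\cdot X_t\Big\}.
\end{equation}
Positive constants $c,C$ may change from line to line. They may depend on the parameters of the model and on the orders of the moments under consideration.

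\section{Main results}\label{main}

The quenched and annealed Lyapunov exponents are
\[
\lambda_0:=\lim_{t\to\infty}\frac1t\log u(t,0)\quad\text{a.s.},\qquad
\lambda_p:=\lim_{t\to\infty}\frac1t\log\|u(t,0)\|_p,\quad p>0.
\]
As in \cite{Dr08}, $u$ is called \emph{$p$-intermittent} if $\lambda_{p+\varepsilon}>\lambda_p$ for all $\varepsilon>0$.

\subsection{Lyapunov exponents}

For $\mu\ge0$ and $x,y\in\Z^d$ let
\[
Z_\mu(x,y):=\E_x\exp\Big\{\int_0^{T_y}(\xi(X_s)-\mu)\,ds\Big\}\ind_{T_y<\infty},
\]
and define
\begin{equation}\label{alpha}
\alpha_{p,\mu}(x):=-\lim_{n\to\infty}\frac1n\log\|Z_\mu(0,nx)\|_p,\qquad
\alpha_{0,\mu}(x):=-\lim_{n\to\infty}\frac1n\log Z_\mu(0,nx),
\end{equation}
the second limit being in probability. By Lemma \ref{norms} these functions extend to norms on $\R^d$, with one exception: if $d=1$ and $\av{\log(1-\xi(0))}=\infty$, then $\alpha_{0,\mu}=\infty$ off the origin. We measure the drift in the dual norms,
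\[
r_p(\mu):=\max_{x\in\R^d\setminus\{0\}}\frac{\theta\cdot x}{\alpha_{p,\mu}(x)},\qquad p\ge0.
\]

\begin{thm}\label{thmExp}
Assume \eqref{ass}. For each $p\in[0,\infty)$, the exponent $\lambda_p$ exists and equals $\mu_p-\beta_{cr}$. Here $\mu_p$ is the unique solution of $r_p(\mu)=1$ in $(0,\beta_{cr})$ if $r_p(0)>1$, and $\mu_p=0$ otherwise. The function $p\mapsto\lambda_p$ is continuous on $[0,\infty)$.
\end{thm}

In \cite{Dr08}, the annealed exponents and their convergence to $\lambda_0$ are obtained for $d=1$ and bounded potentials. Theorem \ref{thmExp} removes both restrictions.

\subsection{Intermittency}

In the same setting, \cite{Dr08} shows that $u$ is $p$-intermittent for sufficiently large $p$. To describe for which $p$ this happens, set
\[
p_c:=\sup\{p\ge0:\lambda_p=\lambda_0\}.
\]
We call the drift \emph{subcritical} if $r_0(0)<1$, and \emph{at least critical} otherwise. The latter case includes all drifts with $\lambda_0>-\beta_{cr}$.

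\begin{thm}\label{thmInt}
Assume \eqref{ass}. Then $p_c<\infty$, and $u$ is $p$-intermittent if and only if $p\ge p_c$.
\begin{enumerate}[(a)]
\item If the drift is subcritical, then $p_c$ is positive and is the unique solution of $r_p(0)=1$.
\item If the drift is at least critical and $d\le3$, then $p_c=0$. That is, $p\mapsto\lambda_p$ is strictly increasing on $[0,\infty)$.
\item If the drift is at least critical and $d\ge4$, then
\[
p_c=0\qquad\text{or}\qquad p_c\ge1+\frac2{d-1}.
\]
In particular, $\lambda_0<\lambda_1$ implies that $p\mapsto\lambda_p$ is strictly increasing on $[0,\infty)$.
\item The constant in (c) is optimal. For $d\ge4$ and $1+\frac2{d-1}<q<p<2$, there are a two-valued potential and a drift such that $\lambda_0>-\beta_{cr}$ and $p_c\in[q,p]$.
\end{enumerate}
\end{thm}

Parts (b) and (c) come from the following result on the norms.

\begin{thm}\label{thmGap}
Assume \eqref{ass} and let $\mu\ge0$. Either $p\mapsto r_p(\mu)$ is strictly increasing on $[0,\infty)$, or $d\ge4$ and this function is constant on $[0,1+\frac2{d-1}]$.
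\end{thm}

\begin{remark}\label{remNorms}
By duality, for $d\le3$ the function $p\mapsto\alpha_{p,\mu}(x)$ is strictly decreasing for every $x\ne0$. By \eqref{weights} below, $\alpha_{0,\mu}$ and $\alpha_{1,\mu}$ are the usual quenched and annealed norms of the discrete-time simple random walk in the potential $-\log w$. Every non-constant i.i.d.\ potential with values in $[0,\infty)$ has this form.
\end{remark}

The idea behind Theorem \ref{thmGap} is as follows. Suppose that $r_p(\mu)$ is constant exactly up to $p_*>0$. Since moments of slightly higher order grow faster, the medium contains local defects which multiply the weight of a path by $e^s$ and have probability close to $e^{-p_*s}$. Inserting such a defect hardly changes the $p_*$-th moment. If $s$ is a large multiple of $\log N$, an inserted defect is typically the only one within distance $N$. Different locations therefore give almost disjoint events, whose contributions add up. Unless $p_*\ge1+2/(d-1)$, this makes the $p_*$-th moment too large.

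\subsection{Related work}

The closest earlier work is \cite{Dr08}, which was preceded by the discrete-time results of Greven and den Hollander \cite{GH92}. The norms \eqref{alpha} for $p\in\{0,1\}$ go back to Sznitman \cite{Sz98}, Zerner \cite{Ze98} and Flury \cite{Fl07}. For these two values of $p$, the discrete-time analogue of the formula in Theorem \ref{thmExp} is in \cite{Fl07}. Mourrat \cite{Mo12} constructed the quenched norm without moment conditions, using an idea of Cox and Durrett \cite{CD81}, and we do the same. Our proof of continuity at $p=0$ is a block argument of the kind used by Kesten \cite{Ke86}.

Earlier comparisons of the norms concern $p=0$ and $p=1$. For $d\ge4$, $\mu>0$ and weak disorder they coincide, see Flury \cite{Fl08} and Zygouras \cite{Zy09}. For $d=2,3$, Zygouras \cite{Zy13} proved $r_0(\mu)<r_1(\mu)$ for $\mu>0$, coordinate directions and $\av{(\log w)^2}<\infty$, adapting the method of Lacoin \cite{La10}. Theorem \ref{thmGap} separates all orders, in all directions, and includes $\mu=0$. In particular, the quenched and annealed sets of critical drifts are disjoint for $d=2,3$. Whether they coincide is posed as an open question in the survey \cite{IV12b}.

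For directed polymers in weak disorder, Junk \cite{Ju22} proved that the critical moment exponent is at least $1+2/D$, where $D$ is the number of transversal dimensions. Junk and Lacoin \cite{JL24} showed that equality holds at the critical temperature. The idea that this threshold is governed by rare spots with a large partition function is taken from these papers. Moments of real order for $D=2$ are estimated by Berger and Nakajima \cite{BN26}. We are not aware of an earlier result which excludes a threshold in $(0,1)$ in arbitrary dimension, even for directed polymers.

Apart from classical tools, we use two standard percolation estimates, stated in \eqref{perc}, and a theorem of Ioffe and Velenik, stated as Theorem \ref{IV}. For $d\ge4$ we do not give an explicit criterion that decides between the two alternatives in Theorem \ref{thmInt} (c).

\subsection{Outline}

Section \ref{aux} constructs the norms and proves their continuity at $p=0$. Theorem \ref{thmExp} follows in section \ref{proofsExp}. Section \ref{auxInt} contains lower bounds on moments, which are used in section \ref{proofsInt} to prove Theorem \ref{thmGap} and Theorem \ref{thmInt} (a)--(c). Part (d) is proved in section \ref{optimal}. Section \ref{maxDrift} settles the conjecture of \cite{Dr08}.

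\section{Auxiliary results}\label{aux}

We omit $\mu$ from the notation when it is fixed. Give a nearest-neighbour path $\gamma=(\gamma_0,\dots,\gamma_n)$ the weight
\begin{equation}\label{weights}
W(\gamma):=\prod_{i<n}\frac{w(\gamma_i)}{2d},\qquad
w(z):=\frac{2d\kappa}{2d\kappa+\mu-\xi(z)}\le\bar w:=\frac{2d\kappa}{2d\kappa+\mu}.
\end{equation}
Integrating out the holding times shows that $Z(x,y)$ is the total weight of the paths from $x$ that end at their first visit to $y$. The total weight of all paths from $x$ to $y$ is $G(x,y)=Z(x,y)G(y,y)$. With $\lambda=\mu-\beta_{cr}$ we also put
\begin{equation}\label{gDef}
g(x,y):=e^{\theta\cdot(y-x)}Z(x,y)=\E^\theta_x\exp\Big\{\int_0^{T_y}(\xi(X_s)-\lambda)\,ds\Big\}\ind_{T_y<\infty}.
\end{equation}
All these quantities are increasing in $\xi$. The strong Markov property and Harris' inequality give
\begin{equation}\label{super}
g(x,z)\ge g(x,y)g(y,z),\qquad \|g(0,x+y)\|_p\ge\|g(0,x)\|_p\,\|g(0,y)\|_p,
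\end{equation}
and likewise for $Z$. In particular, $a:=-\log Z\ge0$ satisfies the triangle inequality.

For $d\ge2$, fix $M$ such that $\Prob(\xi(0)\ge-M)$ is sufficiently close to one. Let $\mathcal C$ be the infinite cluster of $\{x:\xi(x)\ge-M\}$ and $D$ its graph distance. A \emph{hole} is a connected component of $\Z^d\setminus\mathcal C$. We use the following standard estimates for percolation of high density (cf.\ \cite{AP96,DP96,Mo12}):
\begin{equation}\label{perc}
\begin{aligned}
\Prob(0\text{ lies in a hole of diameter at least }n)&\le Ce^{-cn},\\
\Prob(0,x\in\mathcal C,\ D(0,x)\ge n)&\le Ce^{-cn}\quad\text{for }n\ge C|x|.
\end{aligned}
\end{equation}
Note that $a\le CD$ on $\mathcal C\times\mathcal C$. For $d=1$ set $\mathcal C:=\Z$. Let $\hat x$ be the point of $\mathcal C$ closest to $x$, with ties broken in a translation invariant way.

\begin{lem}\label{norms}
\begin{enumerate}[(a)]
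\item For $p>0$, the limit $\alpha_p$ exists and extends to a norm, and $\|Z(0,x)\|_p\le e^{-\alpha_p(x)}$. The function $p\mapsto\alpha_p(x)$ is nonincreasing, and $p\mapsto p\alpha_p(x)$ is concave.
\item The limit $\alpha_0$ exists, $\alpha_0\ge\alpha_p$, and $a(\hat0,\widehat{nx})/n\to\alpha_0(x)$ a.s. It extends to a norm unless $d=1$ and $\av{\log(1-\xi(0))}=\infty$, in which case $r_0\equiv0$.
\item Let $p\ge0$. Apart from this exception, $\mu\mapsto r_p(\mu)$ is continuous and strictly decreasing on $[0,\infty)$. Moreover, $r_p(\beta_{cr})<1$.
\item $\Prob(G(0,0)>R)\le Ce^{-cR}$ for all $R>0$.
\end{enumerate}
\end{lem}

\begin{proof}
$(a)$ By \eqref{super}, the symmetric function $-\log\|Z(0,\cdot)\|_p$ is subadditive. Hence the limit exists, is an infimum over $n$, and extends to a seminorm. A path visits at least $|x|$ distinct sites before it hits $x$, so $\av{Z(0,x)}\le\av{w(0)}^{|x|}$. Since $Z\le1$, this gives $\alpha_p(x)\ge c|x|$. The remaining claims are the inequalities of Jensen and H\"older.

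$(b)$ For $d\ge2$, the variable $a(\hat0,\hat x)$ is integrable by \eqref{perc}. Kingman's theorem gives the a.s.\ limit $\inf_n\av{a(\hat0,\widehat{nx})}/n$, which is subadditive and homogeneous in $x$. The differences $a(0,nx)-a(\hat0,\widehat{nx})$ are tight by the triangle inequality and stationarity. This gives the limit in probability, and with it symmetry and $\alpha_0\ge\alpha_p$. For $d=1$, apply the ergodic theorem to $a(0,n)=\sum_{k<n}a(k,k+1)$ and use $w(0)/2\le Z(0,1)\le w(0)$.

$(c)$ The function $\mu\mapsto\alpha_{p,\mu}(x)$ is nondecreasing, and it is concave by H\"older's inequality. Being an infimum of continuous functions, it is also right-continuous at $0$. It is at least $|x|\log(1/\bar w)$, so for $x\neq0$ it tends to infinity and must be strictly increasing. These properties yield the claims on $r_p$, because pointwise convergence of norms is uniform on the unit sphere.

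For $\mu=\beta_{cr}$, the numbers $e^{\theta\cdot v}\bar w/(2d)$, $|v|=1$, are the jump probabilities under $\P^\theta$. Thus $g\le1$ and $\av{g(0,x)}\le\av{w(0)/\bar w}^{|x|}$. It follows that $\alpha_p(x)\ge\theta\cdot x+c|x|$.

$(d)$ Choose $\delta>0$ with $\Prob(w(0)\le1-\delta)>0$. The smallest $j\ge1$ with $w(je_1)\le1-\delta$ has a geometric law. By Rayleigh's monotonicity principle, simple random walk visits $je_1$ before returning to $0$ with probability at least $1/(2dj)$. The first-return loops at $0$ therefore have total weight at most $1-\delta/(2dj)$, and $G(0,0)\le2dj/\delta$.
\end{proof}

For $p>0$, part (a) shows that $r_p$ is continuous and nondecreasing in $p$, and that
\begin{equation}\label{crit}
\begin{aligned}
r_p\le1&\iff\|g(0,x)\|_p\le1\ \text{ for all }x\in\Z^d,\\
r_p<1&\ \Longrightarrow\ \|g(0,x)\|_p\le e^{-c|x|}\ \text{ for all }x\in\Z^d.
\end{aligned}
\end{equation}

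\begin{prop}\label{cont}
Let $\mu\ge0$ and $\varepsilon\in(0,1)$, and let $\alpha$ be a norm with $\alpha\le\alpha_0$. Then $\alpha_p\ge(1-\varepsilon)\alpha$ for all small $p>0$. Consequently, $r_p(\mu)\downarrow r_0(\mu)$ as $p\downarrow0$.
\end{prop}

\begin{proof}
Let $K\ge5$ and $R$ be integers. In this proof $c$ and $C$ do not depend on them. Tile $\Z^d$ by cubes $Q$ of side $R$. Let $\tau$ be the exit time from $X_0+[-KR,KR]^d$, and set
\[
F_Q:=\max_{z\in Q}\E_z\exp\Big\{\int_0^\tau(\xi(X_s)-\mu)\,ds+(1-\varepsilon)\alpha(X_\tau-z)\Big\}\le e^{CKR}.
\]

$(i)$ We claim that for fixed $K$,
\begin{equation}\label{good}
\lim_{R\to\infty}\Prob\big(F_Q\le e^{(C-c\varepsilon K)R}\big)=1.
\end{equation}
Let $0\in Q$ and $\Lambda:=[-2KR,2KR]^d\cap\Z^d$. With probability tending to one, all holes meeting $\Lambda$ have diameter at most $R$, and
\begin{equation}\label{unif}
a(x,y)\ge\alpha(y-x)-CR\qquad\text{for all }x,y\in\mathcal C\cap\Lambda.
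\end{equation}
Indeed, Lemma \ref{norms} (b) gives $a(\hat x,\hat y)\ge\alpha(y-x)-R$ for the boundedly many pairs $x,y\in R\Z^d\cap\Lambda$. For $d\ge2$ this extends to \eqref{unif} by \eqref{perc} and the triangle inequality. For $d=1$ it extends by additivity and $a\ge0$.

On this event, decompose according to the first site $x$ and the last site $y$ of $\mathcal C$ visited up to time $\tau$. They lie within distance $R+1$ of $z$ and $X_\tau$, respectively, so $|y-x|\ge(K-4)R$. A given pair contributes at most $Z(x,y)e^{(1-\varepsilon)\alpha(y-x)+CR}$. Now \eqref{unif} and $|\Lambda|^2=e^{o(R)}$ imply \eqref{good}.

$(ii)$ Put $\sigma_0:=0$. Let $Q_i$ be the cube containing $X_{\sigma_i}$, and let $\tau_i$ be the first exit from $X_{\sigma_i}+[-KR,KR]^d$ after $\sigma_i$. Let $\sigma_{i+1}$ be the first time $s\ge\tau_i$ with $X_s\notin Q_0\cup\dots\cup Q_i$. The cubes $Q_i$ are distinct, and each new cube lies within distance $CKR$ of an earlier one. Hence $\{Q_0,\dots,Q_{n-1}\}$ belongs to a deterministic family $\mathcal A_n$ of at most $(CK^d)^n$ lattice animals.

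Let $n$ be the number of indices $i$ with $\tau_i\le T_y<\infty$. Consider the solid cubes $Q_i$, enlarged by one unit, and the segments $[X_{\sigma_i},X_{\tau_i}]$, for $i<n$. For $n\ge1$ their union is connected, contains $0$, and comes within distance $CKR$ of $y$. Adding up diameters, we get
\[
\alpha(y)\le\sum_{i<n}\alpha(X_{\tau_i}-X_{\sigma_i})+CRn+CKR,
\]
which also holds for $n=0$. For each fixed $n$, the strong Markov property shows that
\[
\prod_{i<n}F_{Q_i}^{-1}\exp\Big\{\int_{\sigma_i}^{\tau_i}(\xi(X_s)-\mu)\,ds+(1-\varepsilon)\alpha(X_{\tau_i}-X_{\sigma_i})\Big\}
\]
has $\E_0$-expectation at most one. Therefore
\begin{equation}\label{animals}
Z(0,y)e^{(1-\varepsilon)\alpha(y)}\le e^{CKR}\sum_{n\ge0}\ \sum_{\Gamma\in\mathcal A_n}\ \prod_{Q\in\Gamma}e^{CR}F_Q.
\end{equation}

$(iii)$ The cubes split into $\chi=(2K+1)^d$ classes within which the $F_Q$ are independent. Let $p=A/R\le1$. By H\"older's inequality, the $p$-th moment of a product in \eqref{animals} is at most $\av{(e^{CR}F_Q)^{p\chi}}^{n/\chi}$. By \eqref{good} and $F_Q\le e^{CKR}$,
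\[
\limsup_{R\to\infty}\av{(e^{CR}F_Q)^{p\chi}}^{1/\chi}\le e^{A(C-c\varepsilon K)}.
\]
Choose $K$, then $A$, and then $R$ large. Since $s\mapsto s^p$ is subadditive, the $p$-th moment of the right-hand side of \eqref{animals} is bounded by a convergent geometric series. The bound does not depend on $y$, so $\alpha_p\ge(1-\varepsilon)\alpha$.
\end{proof}

\section{Proofs for the Lyapunov exponents}\label{proofsExp}

The next lemma applies to any translation invariant jump rates, with $g$ defined by the last expression in \eqref{gDef}.

\begin{lem}\label{lower}
Let $\lambda<0$ and $p>0$. If $\|g(0,x)\|_p>1$ for some $x$, then
\[
\liminf_{t\to\infty}\frac1t\log\|u(t,0)\|_p\ge\lambda.
\]
\end{lem}

\begin{proof}
By monotone convergence, for large $A$ the $p$-th moment of $g(0,x)$ restricted to $T_x\in[1/A,A]$ is some $\rho>1$. Let the walk visit $x,2x,\dots,kx$ in turn, each leg lasting a time in $[1/A,A]$. By Harris' inequality, the corresponding expectation has $p$-th moment at least $\rho^k$.

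Split this expectation according to the interval $[s,s+1)$, $s\in\Z$, which contains the total duration. For large $k$, one part $Y$ has $s\ge\lfloor k/A\rfloor$ and $\av{Y^p}\ge\rho^k(kA+1)^{-1-p}\ge1$. Concatenate $n=\lceil t/s\rceil$ translates $Y_1,\dots,Y_n$ of this part. The total duration lies in $[t,n(s+1)]$. As $\xi\le0$, we obtain
\[
u(t,0)\ge e^{\lambda n(s+1)}Y_1\cdots Y_n.
\]
By Harris' inequality, the lower limit is at least $\lambda(1+1/s)$. Now let $k\to\infty$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thmExp}}]
By Lemma \ref{norms} (c), $\mu_p$ is well-defined. Throughout, $\lambda=\mu-\beta_{cr}$.

$(i)$ \emph{Upper bounds.} Since $u(\cdot,0)$ is nonincreasing, \eqref{FK} gives for $\mu>0$
\begin{equation}\label{laplace}
\sup_{t\ge1}e^{-\lambda t}u(t,0)\le C\int_0^\infty e^{-\lambda s}u(s,0)\,ds\le\frac C\mu\sum_yg(0,y).
\end{equation}
If $p>0$ and $\mu>\mu_p$, the right-hand side has a finite $p$-th moment by \eqref{crit}. If $\mu>\mu_0$, then $r_p(\mu)<1$ for some $p>0$ by Proposition \ref{cont}, so the right-hand side is finite a.s. This proves both upper bounds.

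$(ii)$ \emph{The lower bound $-\beta_{cr}$.} Almost surely, there is a cube of side $R$ on which $\xi\ge-\varepsilon$. In the last expression of \eqref{FK}, let the walk reach this cube by time $1$ and stay there. This gives $\liminf t^{-1}\log u(t,0)\ge-\beta_{cr}-\varepsilon-CR^{-2}$. Hence the lower bound $-\beta_{cr}$ holds a.s., and so also for all moments.

$(iii)$ \emph{The annealed lower bound.} If $p>0$ and $0\le\mu<\mu_p$, then Lemma \ref{lower} applies by \eqref{crit}.

$(iv)$ \emph{The quenched lower bound.} Let $\mu=\mu_0>0$, so that $r_0=1$. The number $N_t$ of jumps up to time $t$ is Poisson distributed. By the exponential Chebyshev inequality, we can fix $A$ with
\[
e^{(\beta_{cr}+2|\theta|A)t}\,\E^\theta_0\,e^{|\theta|N_t}\ind_{N_t>At/2}\le e^{-At},\qquad t>0.
\]
Given $\varepsilon\in(0,1/2)$, choose $x\in\Z^d\setminus\{0\}$ with $\theta\cdot x-\alpha_0(x)\ge-\varepsilon|x|$. Put $y=\widehat{nx}$ with $n=\lfloor At/|x|\rfloor$. Almost surely $|y|/t\to A$, and $g(0,y)\ge e^{-2\varepsilon At}$ for large $t$ by Lemma \ref{norms} (b). Apply the Markov property at time $t$ in \eqref{gDef}, and use $g(z,y)\le e^{|\theta||y-z|}$ on $\{N_t>At/2\}$. For large $t$ we find
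\[
e^{-2\varepsilon At}\le e^{-\lambda t}u(t,0)\max_{|z|,|z'|\le2At}g(z,z')+e^{-At}.
\]
By Proposition \ref{cont}, there is $p>0$ with $\|g(z,z')\|_p\le e^{\varepsilon\alpha_0(z'-z)}$ for all $z,z'$. By Markov's inequality and the Borel-Cantelli lemma, the maximum is eventually at most $e^{C\varepsilon At}$, with $C$ independent of $\varepsilon$. Letting $\varepsilon\downarrow0$ gives the lower bound $\lambda$.

$(v)$ \emph{Continuity.} On $(0,\infty)$ it follows from the convexity of $p\mapsto p\lambda_p$. For each $\mu>\mu_0$ we saw in $(i)$ that $\mu_0\le\mu_p\le\mu$ for small $p$. This is continuity at $0$.
\end{proof}

\section{Auxiliary results particular to intermittency}\label{auxInt}

In this section we fix $\mu\ge0$ and assume that
\begin{equation}\label{flat}
r_p=1\text{ for all small }p>0.
\end{equation}
Put $p_*:=\sup\{p:r_p=1\}\in(0,\infty]$. By \eqref{crit},
\begin{equation}\label{apriori}
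\|g(0,x)\|_p\le1\qquad\text{for all }x\text{ and all finite }p\le p_*.
\end{equation}
Call $\ell(x):=\theta\cdot x/|\theta|$ the \emph{level} of $x$, and let
\[
H_n:=\{x\in\Z^d:n\le\ell(x)<n+1\},\qquad S_q(n):=\sum_{x\in H_n}\av{g(0,x)^q}.
\]
One step changes the level by at most one. Since $\|g(0,x)\|_p\le e^{\theta\cdot x-c|x|}$, for given $p,q>0$ there is $\rho$ such that
\begin{equation}\label{far}
\sum_{x\in H_n,\,|x|>\rho n}\|g(0,x)\|_p^q\le Ce^{-n},\qquad n\ge1.
\end{equation}

For directed polymers, the analogue of $S_q$ is submultiplicative for $q\le1$, see Comets and Vargas \cite{CV06}. The following lemma is a substitute for paths that may backtrack.

\begin{lem}\label{mass}
Let $0<q\le1$ and $q<p_*$. For each $\varepsilon>0$ we have $S_q(n)\ge n^{-\varepsilon}$ for all large $n$. If $q=1$ and $d\ge3$, then $\inf_{n\ge1}S_1(n)>0$.
\end{lem}

\begin{proof}
Write $S=S_q$.

$(i)$ From any site of $H_n$, at most $d$ steps in a fixed coordinate direction lead to $H_{n+1}$. At most $d$ steps in the opposite direction lead to $H_{n-1}$. So \eqref{super} gives $S(n\pm1)\ge cS(n)$. As $r_q=1$, there are $x\in\Z^d$ for which $\theta\cdot x/\alpha_q(x)$ is arbitrarily close to one. Considering their multiples, we get
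\begin{equation}\label{subexp}
\liminf_{n\to\infty}\frac1n\log S(n)\ge0.
\end{equation}

$(ii)$ Let $n\ge3$ and $y\in H_{2n}$. Cut a path from $0$ to $y$ at its first site $x$ of level at least $n$, and at its last site $z$ of level less than $n+1$. Let $z'$ be the site following $z$. Then
\begin{equation}\label{cut}
g(0,y)\le C\sum_{x,z\in H_n}\ \sum_{z'\in H_{n+1},\,|z'-z|=1}g^-(0,x)\,G(x,z)\,g^+(z',y).
\end{equation}
Here $g^-\le g$ depends only on the medium at levels less than $n$, and $g^+\le g$ only on the medium at levels at least $n+1$. Note that $y-z'\in H_{n-2}\cup H_{n-1}$.

Take $q$-th powers term by term, average, and sum over $y$. Let $R\ge1$. By independence of $g^-$ and $g^+$, the terms with $|x-z|\le R$ and $G(x,z)\le R$ contribute at most $CR^{d+1}S(n)^2$.

For the other terms, fix $p\in(q,p_*)$ and $k$ with $1/q=1/p+1/k$. H\"older's inequality bounds each of them by
\[
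C\,\|g(0,x)\|_p^q\ \|g(z',y)\|_p^q\ \big\|G(x,z)\ind_{\{|x-z|>R\}\cup\{G(x,z)>R\}}\big\|_k^q.
\]
By \eqref{apriori} and \eqref{far}, the sums of the first two factors over $x$ and $y$ are at most $Cn^d$ each. By Lemma \ref{norms} (a) and (d), the sum of the last factor over $z$ is at most $Ce^{-cR}$. Thus
\begin{equation}\label{doubling}
S(2n)\le CR^{d+1}S(n)^2+Cn^{2d}e^{-cR}.
\end{equation}

$(iii)$ Suppose that $S(n_0)\le n_0^{-\varepsilon}$ for a large $n_0$. Put $n_j:=2^jn_0$, $t_0:=\varepsilon\log n_0$ and $t_{j+1}:=2t_j-\sqrt{t_j}$. Then $t_{j+1}\ge\frac32t_j$. Hence $t_j\ge\varepsilon\log n_j$, and $2^{-j}t_j$ has a positive limit. If $S(n_j)\le e^{-t_j}$, then \eqref{doubling} with $cR=(2+2d/\varepsilon)t_j$ yields
\[
S(n_{j+1})\le C_\varepsilon\,t_j^{d+1}e^{-2t_j}\le e^{-t_{j+1}},
\]
provided $n_0$ was large enough. So $S(n_j)$ decays exponentially in $n_j$, contradicting \eqref{subexp}.

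$(iv)$ Let $q=1$ and $d\ge3$. In \eqref{cut}, bound $G$ by the function $G'$ obtained by setting $w=1$ outside $H_n$. The three factors are then independent. By transience, $G'(z,z)\le C$. When the walk first hits its $(j+1)$-th distinct site of $H_n$, it has already collected the weights of $j$ others. Hence
\[
\sum_{z\in H_n}\av{G'(x,z)}\le C\sum_{j\ge0}\av{w(0)}^j<\infty.
\]
It follows that $S(2n)\le C_0S(n)^2$ for $n\ge3$. In view of \eqref{subexp}, this forces $S(n)\ge1/C_0$.
\end{proof}

\begin{thm}[Ioffe and Velenik]\label{IV}
For $d\ge2$ and $\mu\ge0$, the convex body
\[
\mathcal K:=\{\theta'\in\R^d:\theta'\cdot x\le\alpha_{1,\mu}(x)\text{ for all }x\}
\]
has a locally analytic boundary.
\end{thm}

For $\mu=0$ this is \cite[Theorem B]{IV12a}. For $\mu>0$, $\partial\mathcal K$ is a level set of the annealed free energy, which is analytic there with non-zero gradient; see \cite{IV08} and \cite[Section 2]{IV12b}. These results apply with potential $\log(\bar w/w)$ and mass $\log(1/\bar w)$, and need no moment condition. They are formulated for the two-point function $\av{G(0,x)w(x)}$. It lies between $c\av{Z(0,x)}$ and $C\|Z(0,x)\|_p$ for each $p>1$, so its rate of decay is $\alpha_1$.

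\begin{lem}\label{tube}
Let $p_*>1$. For large $n$ there are sets $H_n'\subset H_n\cap\{|x|\le Cn\}$ such that
\[
|H_n'|\le C(n\log n)^{(d-1)/2}\qquad\text{and}\qquad\sum_{x\in H_n'}\av{g(0,x)}\ge\frac{S_1(n)}2.
\]
\end{lem}

\begin{proof}
For $d=1$ take $H_n'=H_n$. Let $d\ge2$. Since $r_1=1$, we have $\theta\in\partial\mathcal K$. Let $\nu$ be the outer unit normal at $\theta$; then $\theta\cdot\nu=\alpha_1(\nu)>0$. By Theorem \ref{IV}, $\mathcal K$ contains a ball with some radius $\delta>0$ and centre $\theta-\delta\nu$. Hence
\[
-\log\av{g(0,x)}\ge\alpha_1(x)-\theta\cdot x\ge\delta(|x|-\nu\cdot x)\ge\frac{\delta\dist(x,\R\nu)^2}{2|x|}.
\]
Let $H_n'$ consist of the $x\in H_n$ with $|x|\le\rho n$ and $\dist(x,\R\nu)\le A\sqrt{n\log n}$. As $\theta\cdot\nu>0$, its size is as claimed. For large $A$ and $n$, the last display and \eqref{far} show that the other sites contribute at most $1/n$. Lemma \ref{mass} completes the proof.
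\end{proof}

\section{Proofs for intermittency}\label{proofsInt}

The insertion of defects is carried out in the following proposition.

\begin{prop}\label{key}
Assume \eqref{flat} and $p:=p_*<\infty$. Let $A,\eta>0$ and
$\mathcal X_N:=\{x\in\Z^d:\ell(x)\ge N,\ |x|\le AN\}$. Then, for all large $N$,
\[
\sum_{x\in\mathcal X_N}\av{(g(0,x)\wedge N^A)^p}\le N^\eta.
\]
\end{prop}

\begin{proof}
Choose an integer $k$, and then $K$ and $\varepsilon$, such that
\begin{equation}\label{choice}
k\eta\ge2(d+1),\qquad pK\ge dk+Apk+d+1,\qquad\varepsilon=\frac\eta{4K}.
\end{equation}
In this proof, constants may depend on everything except $N$. Suppose that the assertion fails for some large $N$.

$(i)$ \emph{Defects.} Let $g_R$ be the contribution to $g$ of the paths with at most $R$ steps. Since $r_{p+\varepsilon}>1$, the moments $\av{g(0,v)^{p+\varepsilon}}$ are unbounded in $v$, by \eqref{crit} and \eqref{super}. So there are $v$ and $R$ with $\av{g_R(0,v)^{p+\varepsilon}}>1+(p+\varepsilon)/\varepsilon$. Writing this moment as an integral of tail probabilities, we find $\zeta>1$ with
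\[
\Prob(g_R(0,v)\ge\zeta)\ge\zeta^{-p-2\varepsilon}.
\]
Note that $|v|\le R$, and that $\ell(v)>0$ because $Z\le1$.

Let $m:=\lceil K\log N/\log\zeta\rceil$. A \emph{defect} at $z$ is the event
\[
\mathcal D_z:=\bigcap_{j=0}^{m-1}\big\{g_R(z+jv,z+(j+1)v)\ge\zeta\big\}.
\]
It is increasing, depends only on the sites within distance $mR$ of $z$, and implies $g(z,z+mv)\ge\zeta^m$. Its probability $\pi$ satisfies
\begin{equation}\label{pi}
\zeta^{-(p+2\varepsilon)m}\le\pi\le\zeta^{-pm}\le N^{-pK}.
\end{equation}
The lower bound is Harris' inequality. The upper bound follows from Markov's inequality and \eqref{apriori}.

$(ii)$ \emph{Paths through $k$ defects.} For $\mathbf x=(x_1,\dots,x_k)\in\mathcal X_N^k$, put $y_0:=0$, $z_i:=y_{i-1}+x_i$ and $y_i:=z_i+mv$. All these points lie in $\Lambda:=\{y\in\Z^d:|y|\le2kAN\}$. Define
\[
U_{\mathbf x}:=\prod_{i=1}^k\big(g(y_{i-1},z_i)\wedge N^A\big)^p\,\ind_{\mathcal D_{z_i}}.
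\]
By \eqref{super} we have $\zeta^{pmk}U_{\mathbf x}\le g(0,y_k)^p$. Hence \eqref{apriori} gives
\begin{equation}\label{maxU}
\zeta^{pmk}\av{\max_{\mathbf x}U_{\mathbf x}}\le\sum_{y\in\Lambda}\av{g(0,y)^p}\le CN^d.
\end{equation}
On the other hand, our supposition and Harris' inequality give
\begin{equation}\label{sumU}
\sum_{\mathbf x}\av{U_{\mathbf x}}\ge N^{\eta k}\pi^k.
\end{equation}

$(iii)$ \emph{Comparison of sum and maximum.} Let $E_{\mathbf x}$ be the event that $\mathcal D_z$ occurs for some $z\in\Lambda$ at distance more than $2mR$ from all of $z_1,\dots,z_k$. The levels of the $z_i$ differ by at least $N>2mR$. For each such $z$, the events $\mathcal D_z,\mathcal D_{z_1},\dots,\mathcal D_{z_k}$ are therefore independent. By \eqref{pi} and \eqref{choice},
\begin{equation}\label{badU}
\sum_{\mathbf x}\av{U_{\mathbf x}\ind_{E_{\mathbf x}}}\le|\mathcal X_N|^kN^{Apk}|\Lambda|\,\pi^{k+1}\le\frac CN\,\pi^k.
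\end{equation}
Now suppose that $U_{\mathbf x}\ind_{E_{\mathbf x}^c}>0$ for some $\mathbf x$. If also $U_{\mathbf x'}>0$, then each of the corresponding points $z_i'$ is within distance $2mR$ of $\{z_1,\dots,z_k\}$. These points determine $\mathbf x'$, so there are at most $C(\log N)^{dk}$ such $\mathbf x'$. Thus, for every realisation of the medium,
\begin{equation}\label{mult}
\sum_{\mathbf x}U_{\mathbf x}\ind_{E_{\mathbf x}^c}\le C(\log N)^{dk}\max_{\mathbf x}U_{\mathbf x}.
\end{equation}

Combining \eqref{pi} to \eqref{mult}, we arrive at
\[
CN^d(\log N)^{dk}\ge\tfrac12N^{\eta k}(\zeta^{pm}\pi)^k\ge cN^{\eta k-2\varepsilon Kk}=cN^{\eta k/2}\ge cN^{d+1}.
\]
This is impossible for large $N$.
\end{proof}

\begin{lem}\label{gap}
Assume \eqref{flat} and $p_*<\infty$. Then $(d-1)p_*\ge d+1$.
\end{lem}

\begin{proof}
Write $p=p_*$, and let $0<q\le1$ with $q<p$. Suppose that sets $\mathcal Y_N\subset\{\ell(x)\ge N,\ |x|\le CN\}$ satisfy
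\begin{equation}\label{Ysets}
|\mathcal Y_N|\le N^{s+o(1)}\qquad\text{and}\qquad\sum_{x\in\mathcal Y_N}\av{g(0,x)^q}\ge N^{1-o(1)}.
\end{equation}
By \eqref{apriori}, replacing $g$ by $g\wedge N^A$ changes each summand by at most $N^{-A(p-q)}$. For large $A$, the lower bound in \eqref{Ysets} thus survives the truncation. Jensen's inequality then gives
\[
\sum_{x\in\mathcal Y_N}\av{(g(0,x)\wedge N^A)^p}\ge|\mathcal Y_N|^{1-p/q}N^{p/q-o(1)}\ge N^{s-(s-1)p/q-o(1)}.
\]
By Proposition \ref{key}, it follows that $(s-1)p\ge sq$.

First let $\mathcal Y_N$ be the union of the sets $H_n\cap\{|x|\le\rho n\}$, $N\le n<2N$. By Lemma \ref{mass} and \eqref{far}, it satisfies \eqref{Ysets} with $s=d$. So $(d-1)p\ge dq$ for all admissible $q$. If $p\le1$, letting $q\uparrow p$ gives a contradiction. Hence $p>1$.

We may therefore take $q=1$ and $\mathcal Y_N=\bigcup_{N\le n<2N}H_n'$. By Lemmas \ref{mass} and \ref{tube}, \eqref{Ysets} holds with $s=(d+1)/2$. This proves the claim.
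\end{proof}

In low dimensions we complement this with the expansion over intersection points that is familiar from pinning models.

\begin{lem}\label{second}
Assume \eqref{flat} and $d\le3$. Then $p_*<2$.
\end{lem}

\begin{proof}
Suppose that $p_*\ge2$. The sequence $m_j:=\av{w(0)^j}$ is log-convex. Hence $m_{i+j}\ge(1+b)m_im_j$ for $i,j\ge1$, where $b:=m_2/m_1^2-1>0$. For a path $\gamma$ with $n$ steps put $V(\gamma):=\{\gamma_i:i<n\}$. Then
\[
\av{W(\gamma)W(\gamma')}\ge(1+b)^{|V(\gamma)\cap V(\gamma')|}\av{W(\gamma)}\av{W(\gamma')}.
\]
Expanding the power, we obtain
\[
\av{G(0,y)^2}\ge\sum_{V\subset\Z^d\text{ finite}}b^{|V|}\Big(\sum_{\gamma:0\to y,\ V\subset V(\gamma)}\av{W(\gamma)}\Big)^2.
\]
Fix a finite set $\mathcal X\subset\{\ell>0\}$. Keep only the terms with $V=\{y_0,\dots,y_{k-1}\}$ and $y=y_k$, where $y_0=0$ and all $y_i-y_{i-1}$ lie in $\mathcal X$. As the levels increase, different sequences give different pairs $(V,y)$. By Harris' inequality, the inner sum is at least $\prod_i\av{Z(y_{i-1},y_i)}$. With $A:=\max_{x\in\mathcal X}|x|$ we get
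\[
\Big(b\sum_{x\in\mathcal X}\av{g(0,x)}^2\Big)^k\le\sum_{|y|\le Ak}\av{g(0,y)^2G(y,y)^2}.
\]
Split each term on the right according to whether $G(y,y)\le A'k$, for a large constant $A'$. The first part is at most $(A'k)^2$ by \eqref{apriori}. The second is bounded, by Lemma \ref{norms} (d) and $g(0,y)\le e^{|\theta|Ak}$. So the right-hand side grows at most polynomially in $k$. Since $\mathcal X$ was arbitrary,
\[
\sum_{x:\,\ell(x)>0}\av{g(0,x)}^2\le\frac1b.
\]
However, Lemma \ref{tube} and the Cauchy-Schwarz inequality show that $H_n$ contributes at least $cS_1(n)^2(n\log n)^{-(d-1)/2}$ to this sum. By Lemma \ref{mass}, for large $n$ this is at least $c/(n\log n)$ if $d=3$, and at least $n^{-2/3}$ if $d\le2$. The sum therefore diverges, a contradiction.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thmGap}}]
If $p\mapsto r_p$ is not strictly increasing, then $r_{p_1}=r_{p_2}>0$ for some $0<p_1<p_2$. The norms do not depend on $\theta$, so we may rescale $\theta$ to make this value one. The function
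\[
p\mapsto\max_{|x|=1}p\,(\theta\cdot x-\alpha_p(x))
\]
is convex by Lemma \ref{norms} (a), and it has the sign of $r_p-1$. It vanishes at $p_1$ and $p_2$, so it is nonnegative on $(0,p_1]$. By monotonicity and Proposition \ref{cont},
\begin{equation}\label{down}
r_{p_1}=r_{p_2}=1\quad\Longrightarrow\quad r_p=1\text{ for all }p\in[0,p_2].
\end{equation}
Thus \eqref{flat} holds. Lemma \ref{gap} gives $p_*\ge1+2/(d-1)$, which for $d=1$ means $p_*=\infty$. For $d\le3$ this contradicts Lemma \ref{second}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thmInt} (a)--(c)}]
Suppose that $\lambda_{p_1}=\lambda_{p_2}$ with $0<p_1<p_2$. The argument for \eqref{down}, applied to the convex function $p\mapsto p(\lambda_p-\lambda_{p_1})$, shows that $\lambda_p$ is constant on $[0,p_2]$. Hence $\lambda_p$ is constant up to $p_c$ and strictly increasing from there on.

For $t\ge1$ choose $x$ with $\P^\theta_0(X_t=x)\ge ct^{-d}$. By the Markov property and Harris' inequality,
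\[
\lambda_p\ge\frac1t\log\Big\|\E^\theta_0\exp\Big\{\int_0^t\xi(X_s)\,ds\Big\}\ind_{X_t=x}\Big\|_p.
\]
By \eqref{ass}, the right-hand side tends to $t^{-1}\log\P^\theta_0(X_t=x)$ as $p\to\infty$. Since $\lambda_p<0$ for all $p$ by Theorem \ref{thmExp}, we conclude that $\lambda_p\uparrow0$ and $p_c<\infty$.

If $r_0(0)<1$, then $\lambda_p=\lambda_0$ is equivalent to $r_p(0)\le1$. The continuity of $p\mapsto r_p(0)$ on $[0,\infty)$ gives $p_c>0$ and $r_{p_c}(0)=1$. By \eqref{down} there is no other solution. This is (a).

If $r_0(0)\ge1$, then $r_0(\mu_0)=1$, and $\lambda_p=\lambda_0$ is equivalent to $r_p(\mu_0)=1$. So (b) and (c) follow from Theorem \ref{thmGap} with $\mu=\mu_0$.
\end{proof}

\section{Optimality of the gap}\label{optimal}

We use a strong drift, which makes the walk almost directed, and a medium with rare high peaks. The peaks imitate the heavy-tailed media of Viveros \cite{Vi21}. Backtracking is handled by the usual decomposition into irreducible bridges, as in \cite{Fl08}.

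\begin{proof}[{\bf Proof of Theorem \ref{thmInt} (d)}]
$(i)$ \emph{The medium.} Let $\omega(z)$, $z\in\Z^d$, be i.i.d.\ two-valued variables of mean one, which take a large value $\zeta$ with probability $\zeta^{-(p+q)/2}$. They are positive, and
\begin{equation}\label{omega}
\|\omega(0)-1\|_q\to0,\qquad\|\omega(0)\|_p\to\infty\qquad\text{as }\zeta\to\infty.
\end{equation}
For $0<\delta<1/\zeta$, choose $\mu>0$ and a two-valued $\xi$ satisfying \eqref{ass} such that $w=\delta\omega$. Let $\theta:=\log(2f/\delta)\,(1,\dots,1)$, where $f\in[1/2,1]$ will be fixed below. In this proof the level is $\ell(x):=x_1+\dots+x_d$, and weights of paths include the drift factor of \eqref{gDef}. A step from $z$ then has weight $f\omega(z)/d$ if it raises the level, and $\delta^2\omega(z)/(4fd)$ if it lowers it.

$(ii)$ \emph{Bridges.} A path with $m\ge1$ steps is a \emph{bridge} if $\ell(\gamma_0)\le\ell(\gamma_i)<\ell(\gamma_m)$ for all $i<m$. It is \emph{irreducible} if it is not a concatenation of two bridges. Every bridge splits uniquely into irreducible ones, whose weights depend on disjoint sets of levels.

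Let $I_m(x,y)$ be the total weight of the irreducible $m$-step bridges from $x$ to $y$, and let $I:=\sum_mI_m$. An irreducible bridge steps down from each level strictly between those of its endpoints. If it has $m\ge2$ steps, of which $j$ go down, then $j\ge1$ and $j\ge m-2j-1$. So $j\ge m/4$, and
\begin{equation}\label{long}
\sum_y\esssup I_m(0,y)\le(2\zeta\sqrt\delta)^m,\qquad m\ge2.
\end{equation}
Also $\sum_y\av{I_1(0,y)}=f$. For small $\delta$, the intermediate value theorem gives $f\in[1/2,1]$ such that $\av{I(0,\cdot)}$ is a probability distribution.

The kernel $B:=\sum_{k\ge0}I^k$ counts all bridges and the trivial path. By independence, $\bar B(y):=\av{B(0,y)}$ is the Green function of the random walk with step law $\av{I(0,\cdot)}$. We claim that
\begin{equation}\label{Bbar}
\Big(\sum_y\bar B(y)^q\Big)^{1/q}\le C_1
\end{equation}
whenever $\zeta\sqrt\delta$ is small, with $C_1$ depending only on $d$ and $q$.

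Call a step of this walk simple if it comes from $I_1$. This has probability $f\ge1/2$, and a simple step is uniform on $\{e_1,\dots,e_d\}$. By \eqref{long}, the mean of $e^{\ell(\text{step})}$ is at most $e+1<e^2$. So, outside an event of probability $Ce^{-cn}$, the first $\lfloor n/2\rfloor$ steps stay below level $n$ and at least $n/8$ of them are simple. Condition on which steps are simple and on the values of the others; this determines all levels. The bound on the largest multinomial probability then gives $\bar B(y)\le Cn^{-(d-1)/2}$ for $\ell(y)=n\ge1$. Moreover $\sum_{\ell(y)=n}\bar B(y)\le1$, since the levels increase strictly. As $(q-1)(d-1)/2>1$, \eqref{Bbar} follows.

$(iii)$ \emph{The $q$-th moment.} With $J_m:=I_m-\av{I_m}$, the resolvent identity reads
\[
B(0,y)=\bar B(y)+\sum_{m,v}\sum_xB(0,x)\,J_m(x,x+v)\,\bar B(y-x-v).
\]
The sums converge absolutely, because $I$ raises the level and has bounded row sums. The variable $B(0,x)$ depends only on levels below $\ell(x)$. The centred variable $J_m(x,x+v)$ depends only on sites of level at least $\ell(x)$ within distance $m-1$ of $x$.

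Fix $m$ and $v$, restrict $x$ to one of the $(2m)^d$ residue classes modulo $2m$, and order the sites by level. Any finite collection of the terms then forms a sequence of martingale differences. For such a sequence $(Y_i)$ and $q\in[1,2]$, the von Bahr-Esseen inequality \cite{vBE65} states that $\av{|\sum_iY_i|^q}\le2\sum_i\av{|Y_i|^q}$. Let $b_n^q:=\sum_{\ell(y)\le n}\av{B(0,y)^q}$, so that $b_0=1$. Together with Fatou's lemma, Minkowski's inequality and \eqref{Bbar}, we obtain
\[
b_n\le C_1+2C_1b_{n-1}\sum_{m\ge1}(2m)^d\sum_v\|J_m(0,v)\|_q.
\]
The term $m=1$ of the last sum is at most $2^d\|\omega(0)-1\|_q$. The rest tends to zero with $\delta$, by \eqref{long}. Using \eqref{omega}, choose $\zeta$ large and then $\delta$ small, such that $\|\omega(0)\|_p>2d$ and $b_n\le C_1+b_{n-1}/2$. Then $\|B(0,y)\|_q\le2C_1$ for all $y$.

$(iv)$ \emph{Conclusion.} Suppose that $r_q>1$. Then $\|g_R(0,x)\|_q>1$ for some $R$ and some $x$ with $\ell(x)>0$, where $g_R$ again counts paths of at most $R$ steps. Concatenate $k$ such paths and add $R$ steps $e_1$ at both ends. This produces distinct bridges. By Harris' inequality, $\|B(0,kx+2Re_1)\|_q\ge c\|g_R(0,x)\|_q^k\to\infty$, contradicting $(iii)$. So $r_q\le1$.

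Next, $\sum_y\bar B(y)=\infty$ and $B(0,y)\le g(0,y)/(1-\bar w)$. By \eqref{crit} this forces $r_1\ge1$. Now \eqref{down} shows that $r_s(\mu)=1$ for all $s\in[0,q]$. Hence $\lambda_0=\lambda_q=\mu-\beta_{cr}>-\beta_{cr}$.

Finally, $\|g(0,e_1)\|_p\ge f\|\omega(0)\|_p/d>1$. Thus $r_p(\mu)>1$ and $\lambda_p>\lambda_0$, so $q\le p_c\le p$.
\end{proof}

\section{The case of maximal drift}\label{maxDrift}

Let $d=1$ and replace $\kappa\Delta_\theta f(x)$ in \eqref{PAM} by $\kappa(f(x+1)-f(x))$. For bounded potentials, the following formula is proved in \cite{Dr08} for integer $p$ and conjectured there for all $p>0$.

\begin{prop}
Assume \eqref{ass} and let $p>0$. Then $\lambda_p$ exists. It is the solution $\lambda\in(-\kappa,0)$ of
\[
\Big\langle\Big(\frac\kappa{\kappa+\lambda-\xi(0)}\Big)^p\Big\rangle=1
\]
if there is one, and $\lambda_p=-\kappa$ otherwise.
\end{prop}

\begin{proof}
For $\lambda>-\kappa$ we have $g(j,j+1)=\kappa/(\kappa+\lambda-\xi(j))$, and these variables are i.i.d. Their $p$-th moment $\varphi(\lambda)$ is continuous and strictly decreasing in $\lambda$, with $\varphi(0)<1$. If $\varphi(\lambda)<1$, then
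\[
\int_0^\infty e^{-\lambda t}u(t,0)\,dt=\frac1\kappa\sum_{n\ge0}\prod_{j=0}^ng(j,j+1)
\]
has a finite $p$-th moment. The first inequality of \eqref{laplace} then gives the upper bound $\lambda$. If $\varphi(\lambda)>1$, Lemma \ref{lower} gives the lower bound $\lambda$. The lower bound $-\kappa$ always holds, by \eqref{ass} and $u(t,0)\ge e^{(\xi(0)-\kappa)t}$.
\end{proof}

\end{document}
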